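# Penguin contributions to the QCD corrections at order $1/m_b^2$ for the nonleptonic $b\to c\bar cs$ transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the order-$\alpha_s$ contributions to the chromomagnetic coefficient of the inclusive nonleptonic $b$-hadron width that come from closed charm loops of the current-current operators and from the gluonic dipole operator. These terms are CKM favoured and are absent from the existing next-to-leading order results. We obtain them in closed form with full dependence on the charm mass. Added to the known contributions, they complete the CKM-favoured width at order $\alpha_s/m_b^2$ and cancel the scale dependence of the penguin-operator terms. For representative inputs the new terms shift the coefficient by $-0.05$, compared with $+0.20$ from the known gluonic correction.

## 1 Introduction

The Heavy Quark Expansion (HQE) [1,2] expresses the width of a bottom hadron as a double series in $\Lambda_{\rm QCD}/m_b$ and $\alpha_s$. The free-quark term drops out of lifetime differences, which therefore test the power corrections. The chromomagnetic term is relevant for comparing mesons with baryons, since it vanishes for the $\Lambda_b$. The present benchmark is [3]

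$$\frac{\tau(\Lambda_b)}{\tau(B_d)}\bigg|^{\rm exp}=0.970\pm0.006,\qquad \frac{\tau(\Lambda_b)}{\tau(B_d)}\bigg|^{\rm HQE}=0.956\pm0.013 .$$

For the current-current operators, the partonic rate is known at next-to-next-to-leading order [4]. The $1/m_b^2$ terms were found at leading order (LO) in [2,5]. Mannel, Moreno and Pivovarov obtained them at next-to-leading order (NLO), first for at most one massive final quark [6] and then for $b\to c\bar cs$ [7]. The two-quark terms at $1/m_b^3$ and $1/m_b^4$ are known at LO [8,9].

The transition $b\to c\bar cs$ has a feature that $b\to c\bar ud$ lacks: the two charm fields of one operator can be contracted with each other. These penguin contractions enter at order $\alpha_s$ with the large coefficient $C_2^2$. The dipole operator $\mathcal O_8$ enters at the same order. Both effects are known at leading power [10–12], and they have recently been included in the spectator terms up to dimension seven [13]. At $1/m_b^2$, tree-level insertions of the penguin operators were computed in [14].

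To our knowledge, the penguin contractions and the dipole terms have not been computed at $1/m_b^2$. In particular they are not part of [7], whose $C_2^2$ and $C_1^2$ coefficients coincide at $m_c=0$. Without them the NLO coefficient is incomplete, and the terms of [14] have an uncancelled scale and scheme dependence.

In this paper we calculate these contributions. The main result is Eq. (19), with closed forms in appendix A. The closest related calculations are those of the $1/m_b^2$ and $1/m_c^2$ corrections to $B\to X_s\gamma$ and $B\to X_s\ell^+\ell^-$ [15–18]. There the emitted vector boson is colourless, whereas here it also interacts with the soft field.

Section 2 specifies the effective Lagrangian and section 3 the HQE. Section 4 contains the calculation, and section 5 the checks and numerical values.

## 2 The Weak Effective Lagrangian

We neglect the light-quark masses and electroweak penguins, and set $\rho=m_c^2/m_b^2<1/4$. With $\lambda_p=V_{pb}V_{ps}^*$, and dropping $\lambda_u$ until section 4.5,

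$$\mathcal L_{\rm eff}=-2\sqrt2\,G_F\lambda_c\Big(\sum_{i=1}^6C_i\mathcal O_i+C_8\mathcal O_8\Big)+{\rm h.c.}$$

The operators are

$$
\begin{aligned}
\mathcal O_1&=(\bar s^i\gamma^\mu P_Lc^j)(\bar c^j\gamma_\mu P_Lb^i), &
\mathcal O_2&=(\bar s^i\gamma^\mu P_Lc^i)(\bar c^j\gamma_\mu P_Lb^j),\\
\mathcal O_{3,5}&=(\bar s^i\gamma^\mu P_Lb^i)\sum_f\bar f^j\gamma_\mu P_{L,R}f^j, &
\mathcal O_{4,6}&=(\bar s^i\gamma^\mu P_Lb^j)\sum_f\bar f^j\gamma_\mu P_{L,R}f^i,\\
\mathcal O_8&=-\frac{g_sm_b}{16\pi^2}\,\bar s\,\sigma^{\mu\nu}G_{\mu\nu}P_Rb .
\end{aligned}
$$

We take $D_\mu=\partial_\mu-ig_sA_\mu$, so that $C_8<0$. We use the $\overline{\rm MS}$ scheme with naive dimensional regularization (NDR), as in [7,19]. The coefficients $C_{1,2,8}$ count as order one and $C_{3,\dots,6}$ as order $\alpha_s$. At this order the latter run as [19]

$$\frac{d}{d\ln\mu}(C_3,C_4,C_5,C_6)=\frac{\alpha_s}{6\pi}C_2\Big(-\frac1{N_c},\,1,\,-\frac1{N_c},\,1\Big).\tag{1}$$

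In four dimensions a Fierz transformation gives

$$C_1\mathcal O_1+C_2\mathcal O_2=2C_2\,J^{a\mu}j^a_\mu+\Big(C_1+\frac{C_2}{N_c}\Big)J^\mu j_\mu,\tag{2}$$

where $J^{a}_\mu=\bar s\gamma_\mu P_LT^ab$ and $j^a_\mu=\bar c\gamma_\mu P_LT^ac$, and $J_\mu$, $j_\mu$ are the singlet currents. The finite correction to Eq. (2) in the NDR penguin loop is included in appendix B.

## 3 HQE for nonleptonic decays up to order $1/m_b^2$

The optical theorem and the HQE give

$$\Gamma=\Gamma_0|\lambda_c|^2\Big[C_0\Big(1-\frac{\mu_\pi^2}{2m_b^2}\Big)+C_{\mu_G}\frac{\mu_G^2}{2m_b^2}\Big],\qquad \Gamma_0=\frac{G_F^2m_b^5}{192\pi^3}.$$

We write $\hat k=\gamma\cdot k$ and $\gamma^{\mu\nu}=\frac12[\gamma^\mu,\gamma^\nu]$, and define

$$\pi_\mu=iD_\mu,\qquad F_{\mu\nu}=[\pi_\mu,\pi_\nu],\qquad \Sigma=\tfrac12\gamma^{\mu\nu}F_{\mu\nu},\qquad \hat\pi^2=\pi^2+\Sigma .$$

The dual tensor is defined by $\gamma_5\Sigma=\frac12\gamma^{\mu\nu}\tilde F_{\mu\nu}$. Since the new terms start at order $\alpha_s$, we need only the tree-level relations

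$$\langle\bar b\,\Sigma\,b\rangle=\mu_G^2,\qquad\langle\bar bb\rangle=1-\frac{\mu_\pi^2-\mu_G^2}{2m_b^2},\tag{3}$$

where $\langle\cdots\rangle$ is the forward matrix element divided by $2M_B$. Through order $\alpha_s$ the coefficients split as

$$C_i=C_i^{\rm con}+C_i^{\rm PO}+C_i^{22}+C_i^{28}+C_i^{88}\qquad(i=0,\mu_G).\tag{4}$$

In $C_i^{\rm con}$ both charm lines connect the two current-current vertices; this is the result of [7]. The term $C_i^{\rm PO}$ is the tree-level interference of $\mathcal O_{1,2}$ with $\mathcal O_{3,\dots,6}$ [14]. The last three terms contain two closed charm loops, one loop and one $\mathcal O_8$, and two $\mathcal O_8$, respectively.

## 4 Outline of the calculation

From now on $m_b=1$. We split the gluon field into a quantum part and a soft background, and work to first order in the background field strength.

### 4.1 Diagrams

At order $\alpha_s$ there is one quantum gluon. A charm loop that this gluon does not join to the rest of the diagram is a local covariant vector built from the background. It starts with $D^\mu G_{\mu\nu}$ and does not contribute at dimension five. This leaves three classes.

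1. Two charm loops are joined by the gluon.
2. One loop is joined to $\mathcal O_8$, or it is joined to a quark line while $\mathcal O_8$ absorbs the background field.
3. The loop in class 2 is replaced by a second $\mathcal O_8$.

If the gluon ends on the external $b$ line next to the vertex that emitted it, the loop contains only a $b$ quark and the gluon line. Such a diagram has no imaginary part at $p^2=1$.

All the other diagrams have the form

$$\frac{\Gamma}{\Gamma_0|\lambda_c|^2}=-\frac{16}{\pi}\,{\rm Im}\int\frac{d^4q}{i\pi^2}\,\big\langle\bar b\,\bar{\mathcal V}^\mu S(k)\,\mathcal V^\nu b\big\rangle\,\Pi_{\mu\nu}(q),\qquad k=p-q .\tag{5}$$

Here $\Pi_{\mu\nu}$ is $12\pi^2$ times the correlator $i\int d^4x\,e^{iqx}\langle T\cdots\rangle$ of the objects coupled to the two vertices. The vertices are the current vertex $\mathcal V_J^\nu=\gamma^\nu P_L$ and the dipole vertex $\mathcal V_D^\nu$ given below.

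### 4.2 Background-field rules

To first order in $G_{\mu\nu}$ it suffices to take a constant field along one colour generator $\tau$. We have $T^a\tau T^a=(C_F-N_c/2)\tau$. After factoring out $C_F$, the $b$, gluon and $s$ lines therefore act as if they had abelian charges

$$e_b=1,\qquad e_g=\frac{N_c}{2C_F},\qquad e_s=1-e_g .$$

In a constant field each propagator is a straight Wilson line times a function of $x-y$ [20]. The Wilson lines in Eq. (5) combine into that of the $b$ quark. The Fourier transforms of the remaining functions are the Weyl symbols of the propagators. On a line of charge $e$, a product of operators has the symbol

$$f\star h=fh+\tfrac e2F_{\mu\nu}\,\partial^\mu f\,\partial^\nu h .$$

The quark propagator is

$$S(k)=\frac{\hat k+m}{k^2-m^2}-\frac e2\,\frac{\{\hat k+m,\Sigma\}}{(k^2-m^2)^2}.\tag{6}$$

In background Feynman gauge the gluon propagator is $-iK^{-1}$, where $K_{\mu\nu}=\pi^2g_{\mu\nu}+2e_gF_{\mu\nu}$ obeys $K_{\mu\nu}\pi^\nu=\pi_\mu\pi^2$.

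Let $a_\mu=F_{\mu\nu}q^\nu$ and $\tilde a_\mu=\tilde F_{\mu\nu}q^\nu$, and define

$$U_{\mu\nu}=q^2F_{\mu\nu}-a_\mu q_\nu+q_\mu a_\nu,\qquad V_{\mu\nu}=\tilde a_\mu q_\nu+q_\mu\tilde a_\nu-q^2\tilde F_{\mu\nu}.$$

Both vanish on contraction with $q^\nu$. The star product gives the symbols

$$f(K)_{\mu\nu}\to fg_{\mu\nu}+2e_gf'F_{\mu\nu},\qquad \pi_\mu f(\pi^2)\pi_\nu\to fq_\mu q_\nu+e_g\big[\tfrac12fF+f'(q^2F-U)\big]_{\mu\nu}.$$

The transverse operator $\mathcal E[f]=f(K)(K-\pi\pi)-e_gf'U$ thus has the symbol

$$\mathcal E[f]_{\mu\nu}=f\,(q^2g_{\mu\nu}-q_\mu q_\nu)+e_g\big(\tfrac32f+q^2f'\big)F_{\mu\nu}.\tag{7}$$

From its definition, $\mathcal E[f]K^{-1}\mathcal E[h]=\mathcal E[fh]$.

The operator $\mathcal O_8=-\bar s\Sigma P_Rb/(8\pi^2)$ produces a quantum gluon with the vertex $-g_s\mathcal V_D^\nu/(8\pi^2)$, where

$$\mathcal V_D^\nu=\gamma^{\nu\alpha}q_\alpha P_R-\gamma^\nu\hat v\,\Sigma P_R+e_s\,\Sigma P_R(\hat k+1)\gamma^\nu\tag{8}$$

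and $v$ is the hadron velocity. In the first term $q_\alpha$ is star-multiplied onto the gluon line. In the other two, $\mathcal O_8$ absorbs the background field and the gluon leaves the $s$ or the $b$ line. We call these the $s^*$ and $b^*$ terms. In the last one we have used $k^2=0$ on the cut.

The $s^*$ and $b^*$ terms are needed for gauge invariance. Suppose the gluon line ends in $\pi_\nu$. The first term of Eq. (8) then gives $e_g\Sigma P_R$. On the cut, $\hat k\hat q=\hat k\hat v$ and $(\hat k+1)\hat q\,u_b=u_b$. The three terms therefore sum to

$$(e_g-1+e_s)\,\hat k\,\Sigma P_Ru_b=0.\tag{9}$$

### 4.3 The charm loop

With $\bar u=1-u$ and $\Delta=\rho-u\bar u\,q^2-i0$, we define

$$P=-1-6\int_0^1du\,u\bar u\ln\frac\Delta{\mu^2},\qquad B_0=-\int_0^1du\,\ln\frac{\Delta}{\mu^2},\qquad w=B_0'=\int_0^1du\,\frac{u\bar u}\Delta .$$

For a loop whose two lines have charges $e_1$ and $e_2=e_1-e_g$, appendix B gives

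$$\Pi^{VV}=-\mathcal E[P]-\tfrac32e_g\,wU,\qquad \Pi^{AV}_{\mu\nu}=\Pi^{VA}_{\nu\mu}=\tfrac32(e_1+e_2)\,wV_{\mu\nu}.\tag{10}$$

The axial structure is the familiar one of the triangle in a soft field [17,18].

For the axial loop, the colour factor of the octet current in Eq. (2) is

$$T^aT^b\,{\rm tr}(\{T^a,T^b\}\tau)=\frac{N_c^2-4}{4N_c}\,\tau ,$$

and that of the singlet current is $2T^b\,{\rm tr}(T^b\tau)=\tau$. Including the Wilson coefficients, their sum is

$$c_A=\bar C+\frac{N_c}2C_2,\qquad \bar C\equiv C_1-\frac{C_2}{N_c}.$$

The loop between the left-handed charm current and a gluon is then $-\mathcal Q/2$, with

$$\mathcal Q=C_2\big(\mathcal E[P]+\tfrac32e_gwU\big)+\frac{3c_A}{2C_F}\,wV .$$

Gluon exchange gives $g_s^2K^{-1}$. Writing $\bar{\mathcal Q}$ for $\mathcal Q$ with $V$ replaced by its transpose $V^T$, the three classes correspond to

$$\Pi^{22}=\frac{\alpha_sC_F}{12\pi}\,\mathcal QK^{-1}\bar{\mathcal Q},\qquad \Pi^{28}=\frac{\alpha_sC_F}{4\pi}\,C_8\,\mathcal QK^{-1},\qquad \Pi^{88}=\frac{3\alpha_sC_F}{4\pi}\,C_8^2\,K^{-1}.\tag{11}$$

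Their vertices are $JJ$, $JD$ and $DD$, respectively. The $JD$ term counts twice because of its mirror image. To first order in the field,

$$\mathcal QK^{-1}\bar{\mathcal Q}=C_2^2\big(\mathcal E[P^2]+3e_gPwU\big)+\frac{3C_2c_A}{2C_F}Pw\,(V+V^T),\tag{12}$$

$$\mathcal QK^{-1}=C_2\Big[Pg+2e_gP'F+e_g\big(\tfrac32w-P'\big)\frac U{q^2}\Big]+\frac{3c_A}{2C_F}\frac{wV}{q^2}.\tag{13}$$

In Eq. (13) we have dropped a term ending in $\pi_\nu$, using Eq. (9). Equation (9) and the transversality of $\mathcal Q$ also show that the results do not depend on the gauge parameter.

### 4.4 Cut kernels

Each term in $\Pi_{\mu\nu}$ is a scalar function $f(q^2)$ times a polynomial tensor $R_{\mu\nu}(q)$. We insert a dispersion relation for $f$, with spectral variable $z$. Subtraction terms and the region $z>1$ give no imaginary part. What remains is a two-body cut. With $t=p^2$ and an overline for the angular average,

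$${\rm Im}\int\frac{d^4q}{i\pi^2}\frac{X}{k^2(q^2-z)}=\pi\Big(1-\frac zt\Big)\overline X .$$

Terms with $1/k^4$ follow by differentiating with respect to a squared mass in the denominator. They are infrared finite, because their numerators contain $k$.

The final integration is

$$\langle\!\langle f\rangle\!\rangle\equiv\frac1\pi\int_{0^-}^1dz\,{\rm Im}f(z+i0)=-\frac1{2\pi i}\oint_{|z|=1}dz\,f(z),\tag{14}$$

as for the hadronic $\tau$ width [21]. A pole at $z=0$ represents the $sg$ cut, and $\langle\!\langle 1/z\rangle\!\rangle=-1$. If $h(1)=0$, then $\langle\!\langle f'h\rangle\!\rangle=-\langle\!\langle fh'\rangle\!\rangle$. We write $\bar z=1-z$.

In the absence of the field, $4(1-z/t)\overline X$ equals $2\omega(t)\hat pP_L$ or $2\omega(t)P_R$. We replace $p$ by $\pi$ in symmetric order. The equation of motion $\hat\pi b=b$ turns both forms into $\bar b\,\omega(\pi^2)\,b$, up to parity-odd terms. Equation (3) and $\pi^2=\hat\pi^2-\Sigma$ then give

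$$\langle\bar b\,\omega(\pi^2)b\rangle=\omega(1)\Big(1-\frac{\mu_\pi^2}2\Big)+\big[\omega(1)-2\omega'(1)\big]\frac{\mu_G^2}2 .$$

Thus $fR$ contributes $4\langle\!\langle f\omega(1)\rangle\!\rangle$ to $C_0$ and $4\langle\!\langle fW\rangle\!\rangle$ to $C_{\mu_G}$. For a field-free tensor,

$$W=\omega(1)-2\omega'(1)+e_sW_s,$$

where $W_s$ comes from the second term of Eq. (6). The kernels are derived in appendix C and listed in tables 1 and 2.

**Table 1.** Kernels of field-free tensors.

| Vertices | $R_{\mu\nu}$ | $\omega(t)$ | $W_s$ |
|---|---|---|---|
| $JJ$ | $q_\mu q_\nu-q^2g_{\mu\nu}$ | $(t-z)^2(t+2z)/t^2$ | $2-6z^2$ |
| $JJ$ | $g_{\mu\nu}$ | $-2(t-z)^2/t^2$ | $8z$ |
| $JD$ | $g_{\mu\nu}$ | $-3(t-z)^2/t$ | $2+2z^2$ |
| $DD$ | $g_{\mu\nu}$ | $-(t-z)^2(2t+z)/t^2$ | $4$ |

**Table 2.** Kernels $W$ of terms linear in the field. The last three rows belong to $\Pi_{\mu\nu}=fg_{\mu\nu}$ and multiply $e_gf'$, $f$ and $e_sf$, respectively. For $DD$, the $s^*$ and $b^*$ terms occur once at each vertex. A dash marks an entry that is absent or not needed.

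| Term | $JJ$ | $JD$ | $DD$ |
|---|---|---|---|
| $F$ | $-4\bar z^2$ | $-\frac23\bar z^2(5+z)$ | $-\frac43\bar z^2(2+z)$ |
| $U$ | $-\frac43\bar z^2(1+2z)$ | $-\frac23\bar z^2(1+4z+z^2)$ | – |
| $V$ | $\frac43\bar z^2(2+z)$, also for $V^T$ | $\frac23\bar z^2(1+6z-z^2)$ | – |
| star product | – | $-\frac23\bar z^3$ | $0$ |
| $s^*$ | – | $4\bar z^2$ | $6\bar z^2$ |
| $b^*$ | – | $4\bar z^2$ | $\frac23\bar z^2(4z-1)$ |

### 4.5 The coefficients

**Two loops.** By Eq. (7) and one integration by parts, $-\mathcal E[f]$ has the kernel

$$W=(-1-9z^2+10z^3)+e_s(2-6z^2)+e_g(2+4z-6z^2)=1-15z^2+10z^3+4e_gz .\tag{15}$$

The other terms of Eq. (12) are read from table 2.

**One loop and one dipole.** The square bracket of Eq. (13) gives

$$P\big[13-10z+z^2-e_g(6-8z+6z^2)\big]+e_gP'\,\frac{2\bar z^2(1-7z)}{3z}-e_gw\,\frac{\bar z^2(1+4z+z^2)}z .\tag{16}$$

The coefficient of $P$ includes the $s^*$ and $b^*$ terms. That of $P'$ is the sum of the star-product, $F$ and $U$ terms. After integration by parts, the total coefficient of $e_gP$ is

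$$\frac2{3z^2}-16+\frac{52}3z-6z^2 .$$

**Two dipoles.** Here $f=1/z$, so only $z=0$ contributes. The $F$ term gives $-8e_g(1-z^2)$ after integration by parts. Hence

$$W(0)=2+4e_s-8e_g+2\big(6-\tfrac23e_s\big)=\tfrac{50}3-\tfrac{32}3e_g .\tag{17}$$

We now insert Eqs. (15)–(17) into Eq. (11) and use $C_Fe_g=N_c/2$. At leading power,

$$C_0^{22}=-\frac{\alpha_s}{3\pi}C_FC_2^2f_0,\qquad C_0^{28}=-\frac{6\alpha_s}\pi C_FC_2C_8\,g_0,\qquad C_0^{88}=\frac{6\alpha_s}\pi C_FC_8^2 .\tag{18}$$

The new chromomagnetic coefficients are

$$
\boxed{\begin{aligned}
C_{\mu_G}^{22}&=\frac{\alpha_s}{3\pi}\,C_2\big[-C_FC_2f_1+2N_cC_2f_2+4\bar Cf_3\big],\\
C_{\mu_G}^{28}&=\frac{2\alpha_s}{\pi}\,C_8\big[C_FC_2\,g_1+N_cC_2\,g_2+\bar C\,g_3\big],\\
C_{\mu_G}^{88}&=-\frac{\alpha_s}\pi\,C_8^2\,(50C_F-16N_c).
\end{aligned}}\tag{19}
$$

The functions of the charm mass are

$$
\begin{aligned}
f_0&=\langle\!\langle\bar z^2(1+2z)P^2\rangle\!\rangle, & g_0&=\langle\!\langle\bar z^2P\rangle\!\rangle,\\
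f_1&=\langle\!\langle(1-15z^2+10z^3)P^2\rangle\!\rangle, & g_1&=\langle\!\langle(13-10z+z^2)P\rangle\!\rangle,\\
f_2&=\langle\!\langle\bar z^3Pw-zP^2\rangle\!\rangle, & g_2&=\langle\!\langle\big(\tfrac1{3z^2}-8+\tfrac{26}3z-3z^2\big)P+\bar z^3w\rangle\!\rangle,\\
f_3&=\langle\!\langle\bar z^2(2+z)Pw\rangle\!\rangle, & g_3&=\langle\!\langle\bar z^2(1+6z-z^2)\,w/z\rangle\!\rangle .
\end{aligned}\tag{20}
$$

They are evaluated in appendix A. Note that $C_1$ appears in Eq. (19), although it is absent from Eq. (18). The soft gluon allows the colour-singlet loop to couple to the hard gluon.

The contour form of Eq. (14) shows that all coefficients have finite limits as $\rho\to0$. Up-quark loops are therefore included by using

$$P_u=\tfrac23-\ln(-z/\mu^2),\qquad w_u=-1/z .$$

One replaces $|\lambda_c|^2$ by $\sum_{p,p'=u,c}{\rm Re}(\lambda_p\lambda_{p'}^*)$. In $f_i$ one sets $P^2\to P_pP_{p'}$ and $Pw\to P_pw_{p'}$, and in $g_i$ one sets $(P,w)\to(P_p,w_p)$. The same formulas hold for $b\to d$ with the corresponding CKM factors.

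## 5 Discussion of the results

### 5.1 Checks

**Known limits.** The functions $g_0$ and $C_0^{28}$ reproduce Eqs. (46) and (47) of [11], and $C_0^{88}$ is the standard $b\to sg$ rate. For $e_g=0$, table 1 gives the polynomials

$$1-15z^2+10z^3,\qquad 5+6z-7z^2,\qquad 6+3z-5z^3$$

of the $1/m_b^2$ correction to $B\to X_s\ell^+\ell^-$ [16]. The $V$ row of table 2 has the factors $2+z$ and $1+6z-z^2$ found in [18]. For a real photon it gives the known correction $-C_2\mu_G^2/(27C_7m_c^2)$ to $B\to X_s\gamma$ [17,18], including its sign.

**The LO coefficient.** The non-abelian terms can be tested by computing the tree-level width from Eq. (2). This also requires the correlator of two axial currents, which is, up to terms polynomial in $q$,

$$\Pi^{AA}=\Pi^{VV}+6\rho B_0\,g+3e_g(1+q^2w)F .\tag{21}$$

We insert $\frac14(\Pi^{VV}+\Pi^{AA}-\Pi^{AV}-\Pi^{VA})$ into Eq. (5). The $e_g$ terms have colour weight $N_cC_2^2$, and the $e_1+e_2$ terms have weight $N_cC_2^2+4C_1C_2$. With $\beta_z=\sqrt{1-4\rho/z}$, the parts proportional to $N_cC_2^2$ add up to

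$$8N_cC_2^2\int_{4\rho}^1dz\,\frac d{dz}\big[\beta_z^3z^2(z-1)\big]=0 .$$

What remains is

$$C_{\mu_G}^{\rm LO}=\big[N_c(C_1^2+C_2^2)+2C_1C_2\big]\eta-16\,C_1C_2\,d_3,\tag{22}$$

with $\eta$ and $d_i$ given in appendix A. This agrees with the LO result in [7] for all $\rho$.

**Scale dependence.** The left-handed penguin operators follow from Eq. (22) by $C_{1,2}\to C_{1,2}+C_{3,4}$. The right-handed ones interfere with $\mathcal O_{1,2}$ through $\frac12(\Pi^{VV}-\Pi^{AA})$. Defining $\mathcal N_{ij}=N_c(C_1C_i+C_2C_j)+C_1C_j+C_2C_i$, we find

$$C_{\mu_G}^{\rm PO}=2\eta\,\mathcal N_{34}-16d_3(C_1C_4+C_2C_3)+2(d_1-\eta)\,\mathcal N_{56}-8N_cd_2\,C_2C_6 .\tag{23}$$

This contribution was first computed in [14]; we rederive it because it is needed here. Since $df_i/d\ln\mu=2d_i$, Eqs. (1), (19) and (23) give, at order $\alpha_s$,

$$\frac{dC_{\mu_G}^{\rm PO}}{d\ln\mu}=\frac{2\alpha_s}{3\pi}C_2\big[C_FC_2d_1-2N_cC_2d_2-4\bar Cd_3\big]=-\frac{dC_{\mu_G}^{22}}{d\ln\mu}.$$

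A change of scheme that shifts the constant in $P$ cancels in the same way. The functions $g_i$ do not depend on this constant.

**The dipole vertex.** On a transverse gluon line, the Gordon identity relates the first term of Eq. (8) to $\gamma^\nu P_L-2\pi^\nu P_R$, with $\pi^\nu$ acting on the $b$ field. This gives a second way to compute the non-abelian dipole kernels. For $\Pi=-\mathcal E[f]$ and without the $s^*$ and $b^*$ terms, both ways give the following coefficients of $e_g$:

$$JD:\ \ \tfrac{10}3+4z-6z^2+\tfrac83z^3,\qquad\qquad DD:\ \ \tfrac83+4z-\tfrac83z^3 .$$

### 5.2 Limits and numerical values

For $N_c=3$, the contribution of the two-body cut alone is

$$\frac{\Gamma_{sg}}{\Gamma_0|\lambda_c|^2}=\frac{\alpha_s}\pi\Big[8C_8^2\Big(1-\frac{\mu_\pi^2}{2m_b^2}-\frac{7\mu_G^2}{6m_b^2}\Big)-\frac{C_8(13C_2+15C_1)}{90}\,\frac{\mu_G^2}{m_c^2}\Big].$$

The last term is the gluonic counterpart of Voloshin's correction [17]. In the total width its $1/m_c^2$ singularity cancels against the $c\bar cs$ cut. At $\rho=0$ we obtain

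$$
\begin{aligned}
C_{\mu_G}^{22}&=\frac{\alpha_s}\pi\Big[C_2^2\Big(\frac{49}{27}+\frac89\ln\frac\mu{m_b}\Big)+\frac{16}3C_1C_2\Big(1+\ln\frac\mu{m_b}\Big)\Big],\\
C_{\mu_G}^{28}&=\frac{\alpha_s}\pi\,C_8\Big(8C_1-\frac{40}9C_2\Big).
\end{aligned}
$$

To compare with [7] we take its values $\rho=0.116$, $\mu=m_b$ and $\alpha_s=0.216$. Substitution into appendix A gives

$$(f_1,f_2,f_3)=(-5.381,\,-1.137,\,0.940),\qquad (g_1,g_2,g_3)=(2.336,\,-1.509,\,-0.425),$$

and hence

$$C_{\mu_G}^{22}+C_{\mu_G}^{28}+C_{\mu_G}^{88}=\frac{\alpha_s}\pi\big[-0.30\,C_2^2+1.25\,C_1C_2-2.54\,C_2C_8-0.85\,C_1C_8-18.67\,C_8^2\big].$$

We use the Wilson coefficients quoted in [13], with the sign of $C_8$ adapted to our convention:

$$(C_1,C_2,C_8)=(-0.249,\ 1.108,\ -0.148),\qquad C_{3,\dots,6}=(0.0126,\ -0.0334,\ 0.0083,\ -0.0386).$$

Here $C_{1,2,8}$ are leading-logarithmic values, which suffice in terms of order $\alpha_s$.

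**Table 3.** Contributions to $C_{\mu_G}$. The first two entries are taken from [7].

| LO | NLO, connected | PO | 22 (new) | 28 (new) | 88 (new) |
|---|---|---|---|---|---|
| $-1.637$ | $+0.204$ | $-0.135$ | $-0.049$ | $+0.026$ | $-0.028$ |

The new terms sum to $-0.05$, a quarter of the connected NLO correction in magnitude. Together with the penguin operators they give $-0.19$. For these inputs the penguin sector thus cancels most of the correction found in [7].

The effect on the width is small. For $\mu_G^2=0.35\ {\rm GeV}^2$ and $m_b=4.7$ GeV, the shift $-0.19$ lowers $\Gamma/(\Gamma_0|\lambda_c|^2)\simeq0.45$ by about $0.3\%$. The resulting change in $\tau(\Lambda_b)/\tau(B_d)$ is well below the present uncertainties. These numbers are illustrative, and we have not studied other quark-mass schemes.

## 6 Conclusions

We have calculated the penguin contractions of the current-current operators and the dipole contributions to the chromomagnetic coefficient at order $\alpha_s$. The results are exact in $m_c/m_b$ and contain no function more complicated than a dilogarithm.

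With [6,7] and the tree-level penguin operators [14], they supply all CKM-favoured terms of the nonleptonic width at order $\alpha_s/m_b^2$, in the counting of section 2. Up-quark loops are covered by the same one-dimensional integrals. The penguin sector is comparable in size to the connected NLO correction and has the opposite sign, so the two should be used together.

Gluonic corrections to insertions of $\mathcal O_{3,\dots,6}$ are of higher order in this counting and have not been computed here. The same applies to the NLO Darwin coefficient, which is of higher order in $1/m_b$.

## Appendix A: Coefficients in closed form

Let

$$\beta=\sqrt{1-4\rho},\qquad L=\ln\frac{1+\beta}{1-\beta}=-2\ln x,\qquad \ell=\frac23+\ln\frac{\mu^2}{m_c^2},$$

$$\Phi=\tfrac12L^2+2L\ln(1+x^2)-2\,{\rm Li}_2(-x^2)-\frac{\pi^2}6 .$$

The variable $x$ is the one used in [7]. We denote by $\beta_z$ and $L_z$ the functions $\beta$ and $L$ with $\rho\to\rho/z$. For $z>4\rho$,

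$$P=\ell+\frac{4\rho}z-\Big(1+\frac{2\rho}z\Big)\beta_z(L_z-i\pi),\qquad w=-\frac1z-\frac{2\rho}{z^2\beta_z}(L_z-i\pi),\qquad {\rm Im}B_0=\pi\beta_z .$$

Let $\mathcal A_n$, $\mathcal M_n$ and $\mathcal H_n$ be the integrals of $z^n\beta_z$, $z^n/\beta_z$ and $z^nL_z$ over $4\rho<z<1$. Differentiating $z^{n+1}\beta_z^3$ and $z^{n+1}L_z$ gives

$$(n+1)\mathcal A_n=\beta^3+(4n-2)\rho\,\mathcal A_{n-1},\qquad \mathcal M_n-4\rho\,\mathcal M_{n-1}=\mathcal A_n,\qquad (n+1)\mathcal H_n=L-\mathcal M_n .$$

The starting values are $\mathcal A_{-1}=L-2\beta$, $\mathcal M_{-1}=L$ and $\mathcal H_{-1}=\Phi$. With $\mathcal P_n=\mathcal A_n+2\rho\mathcal A_{n-1}$, we have for $n\ge0$

$$
\begin{aligned}
\langle\!\langle z^nP\rangle\!\rangle&=\mathcal P_n,\qquad\langle\!\langle z^nw\rangle\!\rangle=2\rho\,\mathcal M_{n-2},\qquad \langle\!\langle z^nB_0\rangle\!\rangle=\mathcal A_n,\\
\langle\!\langle z^nP^2\rangle\!\rangle&=2\ell\,\mathcal P_n+8\rho\,\mathcal P_{n-1}-2\big(\mathcal H_n-12\rho^2\mathcal H_{n-2}-16\rho^3\mathcal H_{n-3}\big),\\
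\langle\!\langle z^nPw\rangle\!\rangle&=2\rho\ell\,\mathcal M_{n-2}+8\rho^2\mathcal M_{n-3}-\mathcal P_{n-1}-4\rho\big(\mathcal H_{n-2}+2\rho\,\mathcal H_{n-3}\big).
\end{aligned}
$$

The two moments with a pole at $z=0$ involve $P'(0)=1/(5\rho)$ and $w(0)=1/(6\rho)$:

$$\langle\!\langle P/z^2\rangle\!\rangle=\frac{\beta^3(1+\rho)-1}{5\rho},\qquad\langle\!\langle w/z\rangle\!\rangle=\frac{\beta(1+2\rho)-1}{6\rho}.$$

Inserting these moments into Eq. (20) gives

$$
\begin{aligned}
f_0={}&\ell d_0+\beta\big(\tfrac{19}{12}-\tfrac{53}6\rho+\tfrac{49}2\rho^2-165\rho^3\big)-\big(1-12\rho+72\rho^2-296\rho^3+330\rho^4\big)L-96\rho^3\Phi,\\
f_1={}&\ell d_1-\beta\big(\tfrac1{12}+\tfrac{265}6\rho-\tfrac{309}2\rho^2+825\rho^3\big)+\big(3+12\rho-264\rho^2+1544\rho^3-1650\rho^4\big)L-480\rho^3\Phi,\\
f_2={}&\ell d_2+\beta\big(\tfrac43-\tfrac{37}3\rho-10\rho^2\big)-\big(6\rho-48\rho^2+20\rho^3\big)L+12\rho(1-4\rho)\Phi,\\
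f_3={}&\ell d_3+\beta\big(\tfrac83-\tfrac{23}3\rho+26\rho^2\big)-\big(2-6\rho+24\rho^2-52\rho^3\big)L+12\rho\,\Phi,
\end{aligned}
$$

where

$$
\begin{aligned}
d_0&=\beta(1-10\rho+18\rho^2-36\rho^3)+24\rho^3(2-3\rho)L,\\
d_1&=-3\beta(1+6\rho-30\rho^2+60\rho^3)+120\rho^3(2-3\rho)L,\\
d_2&=3\rho(1-2\rho)\beta-6\rho(1-4\rho+2\rho^2)L,\\
d_3&=\beta(2+\rho+6\rho^2)-6\rho(1-2\rho^2)L .
\end{aligned}
$$

The dipole functions are

$$
\begin{aligned}
g_0&=\tfrac13\beta(1-16\rho-12\rho^2)+4\rho^2(3-2\rho)L,\\
g_1&=\beta\big(\tfrac{25}3-\tfrac{184}3\rho-4\rho^2\big)+(60\rho^2-8\rho^3)L,\\
g_2&=\frac{\beta-1}{15\rho}+\beta\big(-\tfrac{58}{15}+\tfrac{217}5\rho+6\rho^2\big)-(6\rho+40\rho^2-12\rho^3)L,\\
g_3&=\frac{\beta-1}{6\rho}+\beta\big(\tfrac{13}3+15\rho-6\rho^2\big)-(24\rho-32\rho^2+12\rho^3)L .
\end{aligned}
$$

The tree-level function in Eqs. (22) and (23) is

$$\eta=d_1-12\rho\,\langle\!\langle(1-10z+5z^2)B_0\rangle\!\rangle=\beta(-3+10\rho-10\rho^2-60\rho^3)+24\rho^2(1-5\rho^2)L .$$

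The last term of Eq. (23) uses $\langle\!\langle96\rho zB_0+24z\bar z^2w\rangle\!\rangle=-8d_2$.

## Appendix B: The charm loop in the background field

With $r=l-q$, $m^2=\rho$ and $d=4-2\epsilon$, the vector loop is

$$\Pi^{VV}_{\mu\nu}=-\frac34\int\frac{d^dl}{i\pi^2}\,{\rm Tr}\big[\gamma_\mu S_1(l)\gamma_\nu S_2(r)\big].$$

At zeroth order it equals $P_B\,(q_\mu q_\nu-q^2g_{\mu\nu})$, where $P_B=1/\epsilon+P+1$. For a field insertion on line 1 we need

$${\rm Tr}\big[\gamma_\mu\{\hat l+m,\Sigma\}\gamma_\nu(\hat r+m)\big]=-8\big[(l\cdot r-m^2)F_{\mu\nu}-(Fr)_\mu l_\nu+l_\mu(Fr)_\nu\big].$$

The insertion on line 2 follows by $e_1\to-e_2$. We combine denominators, shift $l=l'+uq$, and use

$$\int\frac{d^dl'}{i\pi^2}\frac{2\,\{1,\ l'^\mu l'^\nu\}}{(l'^2-\Delta)^3}=\Big\{-\frac1\Delta,\ \ \frac{g^{\mu\nu}}2\Big(\frac1\epsilon-\ln\frac\Delta{\mu^2}\Big)\Big\}.$$

Since $m^2/\Delta-1=u\bar uq^2/\Delta$, the first-order term is

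$$-\frac32e_g\int_0^1du\Big[\Big(\frac1\epsilon-\ln\frac\Delta{\mu^2}\Big)F_{\mu\nu}+\frac{u\bar u}\Delta\,(U+q^2F)_{\mu\nu}\Big].$$

Integration by parts gives

$$\int_0^1du\,(1-6u\bar u)\ln\Delta=q^2\int_0^1du\,\frac{u\bar u(1-4u\bar u)}{\Delta}.$$

The coefficient of $F$ is therefore $-e_g(\frac32P_B+q^2P_B')$. By Eq. (7), $\Pi^{VV}=-\mathcal E[P_B]-\frac32e_gwU$.

In NDR the penguin contraction is the open chain $\gamma^\alpha P_L\langle c\,\bar c\rangle\gamma_\alpha P_L$. The matrix $\langle c\,\bar c\rangle$ is gauge covariant. The pole of its odd Dirac part can only be proportional to $\gamma^\nu D^\mu G_{\mu\nu}$, because $\gamma^{[\mu}\gamma^\nu\gamma^{\rho]}D_\mu G_{\nu\rho}=0$.

The rank-one part acquires a factor $1-\epsilon$ from $\gamma^\alpha\gamma^\nu\gamma_\alpha$. Its pole is removed by the mixing into $\mathcal O_{3,\dots,6}$, so $P_B$ becomes $P$. The rank-three part is the axial loop. It is finite, may be Fierz transformed in four dimensions, and obeys the Ward identity at the gluon vertex.

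To evaluate the axial loop we use $\gamma_5\{\hat l,\Sigma\}=2\gamma\cdot(\tilde Fl)$, which gives

$${\rm Tr}\big[\gamma_\mu\gamma_5\{\hat l+m,\Sigma\}\gamma_\nu(\hat r+m)\big]=8\big[(\tilde Fl)_\mu r_\nu+r_\mu(\tilde Fl)_\nu-g_{\mu\nu}\,r\cdot\tilde Fl+m^2\tilde F_{\mu\nu}\big].$$

Line 2 contributes with the same sign. The same integrals then give

$$\tfrac32(e_1+e_2)\big(wV_{\mu\nu}-\tilde F_{\mu\nu}\big),$$

up to a regularization-dependent multiple of $\tilde F_{\mu\nu}$. The Ward identity $q^\nu\Pi^{AV}_{\mu\nu}=0$ fixes this multiple and yields Eq. (10).

Moving $\gamma_5$ to the other vertex reverses the sign of the $m^2$ term and transposes $V$. Reversing the sign of the $m^2$ terms in the vector trace gives Eq. (21).

## Appendix C: Dirac algebra for the cut kernels

In terms linear in the field we may set $p=v$ and $F_{\mu\nu}v^\nu=0$, since the chromoelectric term $\vec\sigma\cdot\vec E$ is odd under parity. The chiral projector contributes $\frac12$. For the tensor $V$ it instead contributes $-\gamma_5/2$ from $P_L$ or $+\gamma_5/2$ from $P_R$.

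We write $X\Rightarrow n$ if the angular average of $X$, between projectors $(1+\hat v)/2$, equals $n\Sigma$. The factor $\frac12$ is left out of $X$. With $E=v\cdot k$, the basic averages are

$$\hat k\Sigma\Rightarrow E,\qquad \Sigma\hat k\Rightarrow E,\qquad \hat k\Sigma\hat k\Rightarrow E^2+\tfrac13\vec k^2,\qquad \hat k\hat v\Sigma\hat k\Rightarrow E^2-\tfrac13\vec k^2 .$$

**Table 1.** For a propagator numerator $\hat y$, the four rows give, in order,

$$2(q\cdot y)\hat q+z\hat y,\qquad-2\hat y,\qquad-2\hat y\hat q-\hat q\hat y,\qquad z\hat y-4(q\cdot y)\hat q .$$

Setting $y=k$, with $2q\cdot k=t-z$ and $\overline k=(t-z)p/(2t)$, gives $\omega(t)$.

The field term of the $s$ propagator is $-e_s\gamma_5\hat c/k^4$, with $c=\tilde Fk$. The relevant averages are

$$\gamma_5\hat c\Rightarrow E,\qquad \gamma_5(q\cdot c)\hat q\Rightarrow-\tfrac13\vec k^2,\qquad \gamma_5\hat c\hat q\Rightarrow E-E^2+\tfrac13\vec k^2,\qquad \gamma_5\,q\cdot c\Rightarrow0 .$$

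The matrix $\gamma_5$ anticommutes with the $J$ vertex and commutes with the $D$ vertex. The four rows therefore have

$$n_s=zE-\tfrac23\vec k^2,\qquad-2E,\qquad-E+E^2-\tfrac13\vec k^2,\qquad-zE-\tfrac43\vec k^2 .$$

For an $s$ quark of mass $m$, we have $E=(\bar z+m^2)/2$ and $\vec k^2=E^2-m^2$, and the phase-space factor is $2|\vec k|$. Hence $W_s=4\,\partial_{m^2}(2|\vec k|\,n_s)$ at $m=0$, where

$$\partial_{m^2}\big(2|\vec k|\,\{E,\ E^2,\ \vec k^2\}\big)=\big\{-z,\ \ \tfrac14\bar z(1-3z),\ \ -\tfrac34(1-z^2)\big\}.$$

**Table 2.** Now $k^2=0$, $E=\bar z/2$ and $W=4\bar z\,n$. We use

$$\hat k\hat q=\hat k\hat v,\qquad \hat a\hat k=-\hat k\hat a=\tfrac12\hat k\Sigma\hat k,\qquad 2\gamma\cdot\tilde a=\gamma_5\{\hat q,\Sigma\},\qquad \gamma_\nu\hat k\Sigma(\hat k+1)\gamma^\nu=2\Sigma\hat k .$$

The numerators are:

| Term | $X$ | $n$ |
|---|---|---|
| $JJ$, $F$ | $-\{\hat k,\Sigma\}$ | $-\bar z$ |
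| $JJ$, $U$ | $-z\{\hat k,\Sigma\}-\hat a\hat k\hat q+\hat q\hat k\hat a$ | $-z\bar z-\bar z^2/3$ |
| $JJ$, $V+V^T$ | $\{\hat q,\Sigma\}\hat k\hat q+\hat q\hat k\{\hat q,\Sigma\}$ | $2\bar z-2\bar z^2/3$ |
| $JJ$, $V-V^T$ | proportional to $[\Sigma,\hat k]$ | $0$ |
| $JD$, $F$ | $-\{\hat k,\Sigma\}\hat q-\hat a\hat k$ | $-\bar z+\bar z^2/6$ |
| $JD$, $U-q^2F$ | $\hat q\hat k\hat a\hat q$ | $-\bar z^2/6$ |
| $JD$, $V$ | $\frac12\hat q\hat k\{\hat q,\Sigma\}\hat q+z[\Sigma,\hat k]\hat q+\frac z2\{\hat q,\Sigma\}\hat k$ | $\bar z(1+6z-z^2)/6$ |
| $JD$, star product | $2\hat k\hat a+\hat a\hat k$ | $-\bar z^2/6$ |
| $JD$, $s^*$ | $2\hat k\hat v\Sigma$ | $\bar z$ |
| $JD$, $b^*$ | $2\Sigma\hat k$ | $\bar z$ |
| $DD$, $F$ | $-\hat q\{\hat k,\Sigma\}\hat q-\hat q\hat a\hat k+\hat k\hat a\hat q$ | $-\bar z+\bar z^2/3$ |
| $DD$, $s^*$ | $(2\hat q\hat k+\hat k\hat q)\hat v\Sigma$ | $3\bar z/2$ |
| $DD$, $b^*$ | $2\hat q\Sigma\hat k-\hat k\Sigma$ | $\bar z/2-2\bar z^2/3$ |

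The $JD$ star-product term comes from $f\star q_\alpha=fq_\alpha-e_gf'a_\alpha$. For $DD$, the field term of $q_\beta\star f\star q_\alpha$ is antisymmetric in $\alpha,\beta$. The chain $\gamma^{\beta\nu}\hat k\,\gamma_\nu{}^{\alpha}$ is symmetric, so this term vanishes.
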